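# Bayesian Integrals on Toric Varieties, Uniformly in the Data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The tropical Monte Carlo method of Borinsky, Sattelberger, Sturmfels and Telen evaluates marginal likelihood integrals, with guarantees that deteriorate exponentially in the sample size $U$. We give a deterministic algorithm that integrates a product of real powers of $m$ polynomials of degree $d$ in $n$ variables, to relative error $\varepsilon$, in $(md)^{c(n)}\log^{2n}(1/\varepsilon)$ operations on real numbers. This bound involves neither the data nor the coefficients, and it covers singular models. The algorithm uses curved sectors. We also determine how many polyhedral sectors tropical sampling needs for a constant acceptance rate. In the worst case this is $U^{(n-1)/4}$, up to logarithmic factors.

## 1. Introduction

A marginal likelihood on a toric variety is the integral of a product of powers of polynomials. The data sit in the exponents. We seek to compute such integrals at a cost that does not depend on these exponents.

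An example shows the difficulty. A gambler tosses $n$ coins, with biases $a_1,\dots,a_n$, and reports only whether all of them came up heads. This is a model on $X=(\mathbb P^1)^n$ with two states:
$$p_1=a_1a_2\cdots a_n,\qquad p_0=1-p_1,\qquad\text{where } a_i=\frac{x_i}{1+x_i}.\tag{1.1}$$
Suppose that state $i$ occurs $u_i$ times in $U=u_0+u_1$ rounds. Under the uniform prior, the marginal likelihood is
$$\mathcal I_u=\int_{X_{>0}}p_0^{u_0}p_1^{u_1}\prod_{i=1}^n a_i(1-a_i)\;\Omega_X .$$
For $u_0=u_1$, the posterior concentrates within distance about $U^{-1/2}$ of the hypersurface $p_1=1/2$.

Borinsky, Sattelberger, Sturmfels and Telen [7], building on [4], compare such an integrand with its tropicalization. The ratio lies between two constants $M_1$ and $M_2$. Their estimator has standard deviation at most $\mathcal I^{\rm tr}\sqrt{(M_2^2-M_1^2)/S}$ after $S$ samples, and their rejection sampler accepts with probability at least $M_1/M_2$ [7, Propositions 4.2 and 4.3]. Both guarantees deteriorate exponentially in $U$, an issue left open in [7, Section 6]. The loss is real. For $n=1$ and $u_0=u_1=k-1$ we have $M_2=1$, $\mathcal I^{\rm tr}=2/k$ and $\mathcal I_u=B(k,k)$, so the acceptance rate equals $1/\binom{2k}{k}$.

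Our main result, Theorem 2.2, removes the dependence on the data and on the coefficients. It also replaces the Monte Carlo cost $\varepsilon^{-2}$ by a deterministic cost $\log^{2n}(1/\varepsilon)$. For fixed $n$, the cost is polynomial in the size of the model. The coefficients need not be positive, and nothing is assumed about critical points. The output is a function above the integrand whose integral is too large by a factor of at most $1+\varepsilon$. Our second result, Theorem 5.1, finds the limit of what piecewise monomial functions, as used in [7], can achieve.

Later work applies tropical approximations of the same kind to further integrals in physics [5, 6]. Exact evaluation of marginal likelihoods [15] has a cost that grows with $U$. Singular learning theory [14, 17] gives asymptotics for $U\to\infty$ with the underlying distribution fixed. Picard–Fuchs equations give high precision for a fixed semialgebraic volume [13]. These results do not bound the cost uniformly in the data.

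We draw on several known ideas. Discs, annuli and valency bounds for algebraic functions are used as in the complex cells of Binyamini and Novikov [3]. Classes of functions built from powers and logarithms, closed under integration, go back to Comte, Lion and Rolin [10]; see [9] for real and complex exponents. Polynomial envelopes in one variable appear in [11]. The new ingredient is an approximate closure theorem, Proposition 2.5, in which all terms are positive and their number is independent of the exponents.

Section 2 states the main theorem. Section 3 treats one variable. Section 4 adds parameters, finishes the proof, and derives the statistical consequences. Section 5 concerns polyhedral sectors. Section 6 shows that polynomial dependence on $n$ cannot be expected.

## 2. Euler Integrals and their Envelopes

Let $X$ be a toric variety of dimension $n$. Torus coordinates identify $X_{>0}$ with $\mathbb R^n_{>0}$ and $\Omega_X$ with $\bigwedge_i dx_i/x_i$; see [7, Proposition 2.4]. A *model* is a list of functions $p_i$ with sum $1$, each a quotient of Laurent polynomials with positive coefficients. It comes with a prior $(f/g)\,\Omega_X$. Here $f$ and $g$ have positive coefficients, and the Newton polytope of $f$ lies in the interior of that of $g$, as in [7, Theorem 2.5]. For data $u$, the posterior is proportional to $\prod_i p_i^{u_i}\,(f/g)\,\Omega_X$.

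We work more generally. Let $f_1,\dots,f_m\in\mathbb R[x_1,\dots,x_n]$ have degree at most $d$, where $m,d\ge2$, and let $s_1,\dots,s_m\in\mathbb R$. Set
$$F=f_1^{s_1}\cdots f_m^{s_m}\ \text{ on }\{f_1>0,\dots,f_m>0\},\qquad F=0\ \text{ elsewhere},\qquad \mathcal I=\int_{\mathbb R^n}F\,dx.\tag{2.1}$$
Listing the coordinates among the $f_j$, we recover all posteriors above. The numbers $m$ and $d$ depend only on the model.

An *operation* on real numbers is one of $+,-,\times,\div,\exp,\log$, a comparison, or the listing of the real roots of a univariate polynomial from its coefficients. Rounding to an integer is not an operation. Samplers may also draw uniformly from $[0,1]$.

**Definition 2.1.** A *curved sector* is a probability density on $\mathbb R^n$ under which each $x_k$, given $x_1,\dots,x_{k-1}$, has one of the forms
$$\theta+\alpha q,\qquad \theta+\alpha\beta^{q},\qquad \theta+\alpha q^{\gamma}.\tag{2.2}$$
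Here $\theta,\alpha,\beta$ are semialgebraic functions of $x_1,\dots,x_{k-1}$, the exponent $\gamma$ is a constant, and the conditional density of $q\in[0,1]$ is a polynomial in $q$.

**Theorem 2.2.** *For each $n$ there are a constant $c=c(n)$ and a deterministic algorithm with the following property. Given the $f_j$, the $s_j$ and $0<\varepsilon\le1/3$, it decides whether $\mathcal I$ is finite, in at most*
$$\mathsf B=(md)^{c}\log^{2n}(1/\varepsilon)$$
*operations. If $\mathcal I$ is finite, then within the same bound it returns at most $\mathsf B$ weights $w_\sigma>0$ and curved sectors $\rho_\sigma$ such that*
$$F\le\sum_\sigma w_\sigma\rho_\sigma\ \text{ almost everywhere},\qquad \mathcal I\le\sum_\sigma w_\sigma\le(1+\varepsilon)\,\mathcal I.\tag{2.3}$$
*Each $\rho_\sigma$ can be evaluated, and sampled from, in at most $\mathsf B$ operations.*

The proof uses standard tools from real algebraic geometry. A formula has *complexity at most $D$* if it has at most $D$ atoms, given by real polynomials of degree at most $D$. The size of the coefficients plays no role. Sets are stored as quantifier-free formulas, and functions as their graphs. A *Nash function* is analytic and semialgebraic. We write $\operatorname{poly}(D)$ for a polynomial bound depending only on $n$.

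When the number of variables is bounded in terms of $n$, cylindrical algebraic decomposition [2, Chapters 5 and 11] performs the following tasks. For input of complexity $D$, it takes $\operatorname{poly}(D)$ operations, and its output has complexity $\operatorname{poly}(D)$.

* **(S1)** Eliminate the quantifiers from a first-order formula.
* **(S2)** Given at most $D$ subsets of $\mathbb R^k$, and a subset of $\mathbb R^k\times\mathbb R$ with finite fibers, partition $\mathbb R^k$, up to a null set, into $\operatorname{poly}(D)$ open *cells* compatible with the former sets. Over each cell, the latter set is a union of $\operatorname{poly}(D)$ graphs of Nash functions $\tau_1<\tau_2<\cdots$.

We shall integrate one variable at a time, staying inside the following class.

**Definition 2.3.** A function on $\mathbb R^k$ is *admissible of order $\mu$* if it vanishes outside an open semialgebraic set $A$, and on $A$ it equals
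$$e^{\phi}\,\lambda_1\cdots\lambda_\mu,\qquad\text{where}\quad \phi=\sum_{j=1}^M s_j\log g_j\quad\text{and}\quad\lambda_i=\log h_i .$$
Here $s_j\in\mathbb R$, and $g_j>0$ and $h_i\ge e$ are Nash functions on $A$. The *size* is at most $D$ if $M\le D$ and if $A$, the $g_j$, the $h_i$ and the gradient $\nabla\phi$ are given with complexity at most $D$.

The function (2.1) is admissible of order $0$ and size $\operatorname{poly}(md)$. Indeed, the exponents enter $\nabla\phi=\sum_j s_j\nabla f_j/f_j$ only as coefficients.

**Example 2.4.** Logarithms cannot be avoided. Take $n=2$ and $(u_0,u_1)=(U,0)$ in (1.1). Integrating $(1-a_1a_2)^U$ over $a_2$ gives about $1/(Ua_1)$ for $a_1\gg1/U$. Accordingly, $\mathcal I_u=\frac1{U+1}\sum_{j=1}^{U+1}\frac1j$ has order $\log(U)/U$.

**Proposition 2.5.** *Let $F(y,t)$ be admissible on $\mathbb R^{k-1}\times\mathbb R$, of size at most $D$ and order $\mu$, with $k,\mu\le n$. Put $J(y)=\int F(y,t)\,dt$, and let $0<\varepsilon\le1/3$. In $\operatorname{poly}(D)\log^2(1/\varepsilon)$ operations, one can either find that $J=\infty$ on a nonempty open set, or compute at most $\operatorname{poly}(D)\log^2(1/\varepsilon)$ pairs $(G_a,\kappa_a)$ such that, almost everywhere,*
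$$F(y,t)\le\sum_aG_a(y)\,\kappa_a(y,t)\qquad\text{and}\qquad\sum_aG_a(y)\le(1+\varepsilon)J(y).\tag{2.4}$$
*Each $G_a$ is admissible, of order at most $\mu+1$ and of size $\operatorname{poly}(D)$, independently of $\varepsilon$. Each $\kappa_a(y,\cdot)$ is a probability density of the form (2.2). It can be evaluated and sampled from in $\operatorname{poly}(D)\log^2(1/\varepsilon)$ operations.*

## 3. Integration along a Line

We now construct the envelope (2.4) for a single $y$. Let $g$ be one of the functions $g_j$, $h_i$, $\partial_t\phi$. Its graph $\{v=g(y,t)\}$ has no interior, so the product of the nonzero polynomials in its formula vanishes on it. Remove repeated factors from that product, and remove the factor $v$ if it occurs. We obtain a squarefree polynomial $P_g(y,t,v)$ such that $P_g(y,t,g)=0$ wherever $g\neq0$.

Let $\Delta(y,t)\neq0$ be the product of $t$, of the nonzero polynomials that define $A$, and of the leading coefficients, constant coefficients and discriminants of all $P_g$ with respect to $v$. After replacing $D$ by $\operatorname{poly}(D)$, we may assume that $\Delta$ and all $P_g$ have degree at most $D$.

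Fix $y$ with $\Delta(y,\cdot)\not\equiv0$, and drop it from the notation. Let $\Sigma\subset\mathbb C$ be the set of roots of $\Delta$. Each interval of $\mathbb R\setminus\Sigma$ lies inside or outside the fiber of $A$. On an interval inside, either $g\equiv0$, or $g$ continues analytically along every path in $\mathbb C\setminus\Sigma$, as a simple nonzero root of $P_g$.

**Lemma 3.1.** *Every such continuation satisfies $|g'(t)/g(t)|\le13D/\operatorname{dist}(t,\Sigma)$.*

*Proof.* Consider the disc of radius $r=\operatorname{dist}(t,\Sigma)$ about $t$, and assume that $g$ is not constant. If $g$ takes the value $v_0$, then $P_g(\cdot,v_0)\not\equiv0$, because the roots are simple. So $g$ takes each value at most $D$ times on the disc. By Bloch's theorem, with the constant from [1], the image of $\log g$ contains a disc of radius $r|g'(t)/g(t)|/4$. A disc of radius greater than $\pi D$ contains $D+1$ points congruent modulo $2\pi i$. Hence $r|g'(t)/g(t)|\le4\pi D$. ∎

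Cut the real line at the real parts of the points of $\Sigma$, and at the midpoints between consecutive real parts. This yields at most $2D$ intervals $\{\theta\pm e^z:z<z^*\}$, with $\theta\in\operatorname{Re}\Sigma$ and $z^*\le\infty$. We call those inside the fiber of $A$ the *arms*. By reflection, it suffices to treat the sign $+$. On an arm we have $\operatorname{dist}(\theta+e^z,\Sigma)\ge e^z$.

From now on, all functions are regarded as functions of $z$, and primes denote derivatives in $z$. Set
$$\omega=\phi'=(t-\theta)\,\partial_t\phi,\qquad\psi=\phi+z,\qquad\mathcal F=e^{\psi}\lambda_1\cdots\lambda_\mu,$$
so that $F\,dt=\mathcal F\,dz$. Let $Z=\{\log|\rho-\theta|:\rho\in\Sigma\setminus\{\theta\}\}$. We fix the constants
$$K=32(\mu+1)D,\qquad\delta=\frac{\varepsilon}{100(\mu+1)D^2},\qquad T=8K\log\frac{2K}{\delta},$$
$$W=1+2\pi D^2K+D\log\frac{8DT}{\delta},\qquad R=\lceil\log_2(e^{8T}/\delta)\rceil .$$
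Each of $T,W,R$ is at most $\operatorname{poly}(D)\log(1/\varepsilon)$.

**Lemma 3.2.** *Suppose that $z\in\mathbb C$ either lies within $1/3$ of a real point $z_0\le z^*$, or satisfies $\alpha+1<\operatorname{Re}z<\beta-1$ for an interval $(\alpha,\beta)$ of the arm disjoint from $Z$. Then*
$$|(\log g_j)'|\le31D,\qquad|\lambda_i'|\le31D,\qquad|\omega'|\le K|\omega|.$$
*If $z$ is also real, then $|(\log\mathcal F)'-\omega|\le K$.*

*Proof.* In the first case, $\operatorname{dist}(\theta+e^z,\Sigma)\ge0.6\,e^{z_0}$ and $|e^z|\le1.4\,e^{z_0}$. In the second case, the distance is at least $(1-1/e)|e^z|$. Lemma 3.1 now gives the three bounds. If $z$ is real, then $\theta+e^z$ lies in the fiber of $A$, so $\lambda_i\ge1$. The last claim follows from $(\log\mathcal F)'=\omega+1+\sum_i\lambda_i'/\lambda_i$. ∎

Cut each arm at the points of $Z$ and at the isolated solutions of $\omega=\pm T$. Such a solution is a zero of $(t-\theta)^DP_{\partial_t\phi}(t,\pm T/(t-\theta))$. This polynomial has degree at most $2D$. If it vanished identically, then $\omega$ would be constant, again because the roots are simple. Thus we obtain at most $12D^2$ intervals in total.

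An interval is *steep* if $|\omega|>T$ on it, and *moderate* otherwise. If a moderate interval $(\alpha,\beta)$ has length greater than $2W+1$, then we call $(\alpha+W,\beta-W)$ a *neck*. Necks may be unbounded. What remains of the moderate intervals are *windows*, each of length at most $2W+1$.

Large exponents make $\omega$ large. The next lemma says that this can happen only where there is little mass. The *top* of a steep interval is the end toward which $\phi$ increases.

**Lemma 3.3.** *If the top $z_0$ of a steep interval is infinite, then $J=\infty$. Otherwise, $\mathcal F(z)\le\mathcal F(z_0)e^{-|z-z_0|}$ on the interval. Extended to a half-line, this envelope has mass*
$$\mathcal F(z_0)\le\delta J.\tag{3.1}$$

*Proof.* By Lemma 3.2, $\log\mathcal F$ increases toward the top at rate at least $T-K\ge1$. This proves the first two claims. For real $z$ with $|z-z_0|\le1/K$, the function $\omega$ keeps its sign and satisfies $|\omega|\ge T/e$. So $\log\mathcal F$ keeps increasing beyond $z_0$, over a length $1/K$, at rate at least $T/e-K\ge T/4$. Integrating over the second half of that stretch gives $J\ge\mathcal F(z_0)\,e^{T/(8K)}/(2K)=\mathcal F(z_0)/\delta$. ∎

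On moderate intervals we interpolate. Let $q_1,\dots,q_R\in(0,1)$ be the Gauss–Legendre nodes, with weights $\gamma_1,\dots,\gamma_R>0$. This rule is exact in degree at most $2R-1$.

**Lemma 3.4.** *Let $H$ be holomorphic near the disc $|q|\le3$ and positive on $[0,1]$. Suppose that $\max_{|q|\le3}|H|\le e^{8T}\min_{[0,1]}H$. Then its interpolation polynomial $P$ at $q_1,\dots,q_R$ satisfies $|H-P|\le\delta H$ on $[0,1]$.*

*Proof.* The Lagrange remainder is at most $\max_{[0,1]}|H^{(R)}|/R!$. By Cauchy's estimate, this is at most $2^{-R}\max_{|q|\le3}|H|$. ∎

Divide each window, from left to right, into pieces of length $\eta=1/(10K)$. The last piece may be shorter.

**Lemma 3.5.** *Let $[t_0,t_1]$ be such a piece in the coordinate $t$, and put $H(q)=(t_1-t_0)F(t_0+q(t_1-t_0))$. Let $P$ be its interpolation polynomial. Then $H\le P/(1-\delta)\le\frac{1+\delta}{1-\delta}H$ on $[0,1]$. The envelope $P/(1-\delta)$ has mass*
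$$\frac1{1-\delta}\sum_{l=1}^R\gamma_l\,H(q_l).\tag{3.2}$$

*Proof.* Write $t_0=\theta+e^{z_0}$. For $|q|\le3$ we have $|q(t_1-t_0)|\le4\eta e^{z_0}$, so the corresponding complex point $z$ satisfies $|z-z_0|\le5\eta=1/(2K)$. On that disc, Lemma 3.2 gives $|\omega|\le2T$. Hence $|\phi(z)-\phi(z_0)|\le T/K$. Likewise, $|\lambda_i(z)-\lambda_i(z_0)|\le1/2\le\lambda_i(z_0)/2$. The ratio in Lemma 3.4 is therefore at most $3^\mu e^{2T/K}\le e^{8T}$. ∎

On a neck, $e^\psi$ is nearly a monomial in $t-\theta$.

**Lemma 3.6.** *For each neck $\mathcal N$ and each $g$ among the $g_j$ and $h_i$, there is a fraction $r_g\in[-K,K]$, with denominator at most $D$, such that*
$$|(\log g)'-r_g|\le\frac{\delta}{2D}\ \text{ on }\mathcal N\qquad\text{and}\qquad\int_{\mathcal N}|(\log g)'-r_g|\,dz\le\delta .$$
*The number $b=1+\sum_js_jr_{g_j}$ satisfies $\int_{\mathcal N}|\psi'-b|\,dz\le\delta$ and $|b|\le2T$.*

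*Proof.* Let $(\alpha,\beta)$ be the moderate interval around $\mathcal N$. All our functions continue to the strip $\alpha+1<\operatorname{Re}z<\beta-1$. The translates $g(z+2\pi il)$ solve one equation of degree at most $D$. Hence $g$ has a period $2\pi i\nu$ with $1\le\nu\le D$. The same holds for $\omega$. Since $|\omega|\le T$ on the real axis, Lemma 3.2 gives $|\omega|\le B:=Te^{2\pi DK}$ on the whole strip.

Let $G$ be $\omega$ or one of the $(\log g)'$. It is periodic and bounded by $B$, so it has an expansion $G=\sum_{l\in\mathbb Z}c_le^{lz/\nu}$. Consider a real point $z$ at distance $\xi\ge D$ from the boundary of the strip. Cauchy's estimate gives $|c_le^{lz/\nu}|\le Be^{-|l|\xi/D}$, and therefore $|G(z)-c_0|\le4Be^{-\xi/D}$. On the neck we have $\xi\ge W-1=D\log(8DB/\delta)$. It follows that $|G-c_0|\le\delta/(2D)$ there, and that $\int_{\mathcal N}|G-c_0|\,dz\le\delta$.

The constant $c_0$ is the mean of $G$ over a vertical period. For $G=(\log g)'$, this mean lies in $\frac1\nu\mathbb Z$, and we call it $r_g$. Averaging $\omega=\sum_js_j(\log g_j)'$ over a common period shows that the mean of $\omega$ is $b-1$. Finally, $\psi'=\omega+1$ and $|b|\le T+1+\delta\le2T$. ∎

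Since all $\lambda_i\ge1$, we have $J=\infty$ whenever a neck has an infinite end toward which $e^{bz}$ does not decay. Suppose that this is not the case. Then $e^{bz}$ attains its maximum over the closed neck at a finite end. We use the distance $\zeta\in(0,L)$ from that end as our coordinate. Here $1<L\le\infty$. Put
$$\ell=\min\{L,\,2T/|b|\},\qquad\text{so that }1\le\ell<\infty .$$

**Lemma 3.7.** *On $0\le\zeta\le\ell$, the function $\mathcal F$ has an envelope that is a polynomial in $\zeta$ and is at most $e^{5(\mu+1)\delta}\mathcal F$. Its mass is*
$$\frac{e^\delta(1+\delta)^\mu}{1-\delta}\;\ell\,e^{\psi(0)}\sum_{l=1}^R\gamma_l\,e^{-|b|\ell q_l}\prod_{i=1}^\mu\big((1-q_l)\lambda_i(0)+q_l\lambda_i(\ell)\big).\tag{3.3}$$
*If $L>\ell$, then $\mathcal F(\zeta)\le2^{\mu+1}\mathcal F(\ell)e^{-|b|(\zeta-\ell)/2}$ for $\ell\le\zeta<L$. Extended to a half-line, this envelope has mass*
$$2^{\mu+2}\mathcal F(\ell)/|b|\le\delta J.\tag{3.4}$$

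*Proof.* Write $\zeta=q\ell$ and $\tilde\lambda_i=(1-q)\lambda_i(0)+q\lambda_i(\ell)$. For $0\le q\le1$, Lemma 3.6 gives
$$\big|\psi(\zeta)-\psi(0)+|b|\zeta\big|\le\delta\qquad\text{and}\qquad|\lambda_i-\tilde\lambda_i|\le\delta\le\delta\tilde\lambda_i .$$
Since $|b|\ell\le2T$, Lemma 3.4 applies to $e^{-|b|\ell q}$. Let $P$ be the interpolation polynomial. Then
$$\mathcal F\le\frac{e^\delta(1+\delta)^\mu}{1-\delta}\,e^{\psi(0)}P\prod_i\tilde\lambda_i\le e^{2\delta}\Big(\frac{1+\delta}{1-\delta}\Big)^{\mu+1}\mathcal F\le e^{5(\mu+1)\delta}\mathcal F .$$
This envelope has degree at most $R-1+\mu\le2R-1$, so the Gauss rule yields (3.3).

Now let $L>\ell=2T/|b|$. Each $\lambda_i$ is within $\delta$ of an affine function that is positive at $0$. Hence $\lambda_i(\zeta)\le2(\zeta/\ell)\lambda_i(\ell)$ for $\zeta\ge\ell$. Moreover, $(\zeta/\ell)^\mu\le e^{\mu(\zeta-\ell)/\ell}\le e^{|b|(\zeta-\ell)/2}$. Together with Lemma 3.6, this gives the second envelope.

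For $\ell/4\le\zeta\le\ell/2$ we have $\lambda_i(\zeta)\ge\lambda_i(\ell)/8$ and $e^{\psi(\zeta)}\ge e^{T}e^{\psi(\ell)}/2$. Thus $J\ge8^{-\mu}Te^T\mathcal F(\ell)/(4|b|)$. The mass in (3.4) is therefore at most $16^{\mu+1}e^{-T}J\le\delta J$. ∎

We now add up all the envelopes. The polynomial ones live on disjoint intervals. There are at most $12D^2$ exponential ones. Unless we have found $J=\infty$, their sum dominates $F$ almost everywhere, and its total mass is at most
$$\big(e^{5(\mu+1)\delta}+12D^2\delta\big)J\le(1+\varepsilon)J.\tag{3.5}$$

## 4. Marginal Likelihoods and Posterior Samples

It remains to see that the construction above depends on $y$ in an admissible way.

*Proof of Proposition 2.5.* We discard the null set where $\Delta(y,\cdot)\equiv0$. In the coordinate $t$, all cut points are defined by first-order formulas whose number of variables is bounded in terms of $n$:

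* A center $\theta$ satisfies $\Delta(y,\theta+i\xi)=0$ for some real $\xi$.
* The points of $Z$ correspond to $\theta\pm|\rho-\theta|$ for $\rho\in\Sigma$.
* The other cuts of an arm are the isolated solutions of $(t-\theta)\partial_t\phi=\pm T$.
* The ends of a neck arise from these by multiplying $t-\theta$ with $e^{\pm W}$.

The numbers $T$ and $e^W$ occur only as coefficients. A bounded number of rounds of (S1) and (S2) therefore produces $\operatorname{poly}(D)$ cells in $\mathbb R^{k-1}$. Over each cell, the pattern of steep intervals, tops, windows and necks is constant, and all finite endpoints are Nash functions of complexity $\operatorname{poly}(D)$.

Next we make $b$ constant. A neck with two infinite ends forces $J=\infty$, so consider one with a finite end. Distinct fractions with denominators at most $D$ differ by at least $1/D^2$, and $\delta<1/D$. Hence $r_{g_j}$ is the only such fraction within $\delta/(2D)$ of the value of $(\log g_j)'$ at that end. There are $\operatorname{poly}(D)$ candidates, each tested by a first-order condition on $y$. After one more subdivision, all $r_{g_j}$ are constant on each cell, and so is $b$.

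Now $e^{2T/|b|}$ is a constant when $b\ne0$, and $e^L$ is a Nash function when $L<\infty$. We subdivide by comparing the two. Then $e^\ell$ and the point $\zeta=\ell$ are Nash functions as well. If one of our criteria for $J=\infty$ holds on some cell, we stop.

The pieces of the windows are handled one at a time. For each index $l$, the $l$-th piece has full length over one subset of the cell, and it is a shorter last piece over another. We use the interiors of these two sets, with no common refinement over $l$. The number $e^{l\eta}$ occurs only as a coefficient. So the complexity remains $\operatorname{poly}(D)$, whatever $\varepsilon$ is.

Consider the masses (3.1)–(3.4). After expanding the product in (3.3), each is a sum of at most $2^\mu R$ positive terms. Every term has the form
$$e^{\phi(y,\tau(y))}\cdot\prod_{i=1}^\mu\log h_i(y,\tau_i(y))\cdot(\text{at most three real powers of positive Nash functions}),$$
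where $\tau$ and the $\tau_i$ are Nash functions with graphs in $A$. In (3.3) there is one more factor, namely $\ell=\log(e^\ell)$, and $e^\ell\ge e$. There, $e^{-|b|\ell q_l}$ is a constant power of $e^\ell$.

Thus each term is admissible of order at most $\mu+1$. By the chain rule, the gradient required in Definition 2.3 is expressed through $\nabla\phi$ and a bounded number of other Nash functions. By (S1), it has complexity $\operatorname{poly}(D)$.

Let the $G_a$ be all these terms. Let $\kappa_a$ be the envelope that $G_a$ came from, divided by its mass. In the coordinate $t$, the envelopes from windows, from Lemma 3.7 on $[0,\ell]$, and from half-lines have the three forms in (2.2). Where $G_a(y)=0$, we let $\kappa_a$ be uniform on $[0,1]$. Now (2.4) follows from (3.5).

The number of terms is $\operatorname{poly}(D)\,WR$. The Gauss rule, and each interpolation polynomial, costs $\operatorname{poly}(D)R^2$ operations. A polynomial density is sampled by inverting its distribution function, which takes one root extraction. ∎

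*Proof of Theorem 2.2.* Apply Proposition 2.5 with accuracy $\varepsilon/(2n)$ to $F$, then to every $G_a$, and so on. After $n$ rounds, the admissible functions are numbers $w_\sigma$. The product of the kernels along the path to $w_\sigma$ is a curved sector $\rho_\sigma$.

By (2.4) we have $J\le\sum_aG_a\le(1+\frac{\varepsilon}{2n})J$. So a function is integrable if and only if all its successors are. Hence $\mathcal I=\infty$ exactly when some call reports divergence. Otherwise, iterating (2.4) gives (2.3), because $(1+\frac\varepsilon{2n})^n\le1+\varepsilon$. All sizes are $\operatorname{poly}(md)$, and each round multiplies the number of terms by at most $\operatorname{poly}(md)\log^2(1/\varepsilon)$. This gives the bound $\mathsf B$. ∎

**Corollary 4.1.** *Fix a model of dimension $n$. For every data vector $u$, the marginal likelihood can be computed deterministically, to relative error $\varepsilon$, in $O(\log^{2n}(1/\varepsilon))$ operations. The constant does not depend on $u$ or on the coefficients. The same holds for the posterior probability, however small, of a set defined by a fixed number of strict polynomial inequalities of fixed degree.*

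*Proof.* Each quantity is a ratio of two integrals (2.1). An inequality is imposed by adding a factor with exponent $0$. ∎

The envelope also provides exact samples.

**Algorithm 1** (Sampling from the density $F/\mathcal I$).

**Input:** The weights $w_\sigma$ and sectors $\rho_\sigma$ from Theorem 2.2, where $0<\mathcal I<\infty$.

1. Choose $\sigma$ with probability proportional to $w_\sigma$.
2. Generate $x$ from $\rho_\sigma$, one coordinate at a time.
3. Accept $x$ with probability $F(x)/\sum_\tau w_\tau\rho_\tau(x)$. If it is rejected, return to step 1.

**Output:** A point $x$ with density $F/\mathcal I$.

One pass accepts a point in $dx$ with probability $F(x)\,dx/\sum_\sigma w_\sigma$. The output therefore has the stated density, and the acceptance rate is at least $1/(1+\varepsilon)$.

## 5. Polyhedral Sectors

We return to models with positive coefficients, and we ask how far one can get without curving the sectors. In the coordinates $z=\log x\in\mathbb R^n$, the form $\Omega_X$ is Lebesgue measure. Write $F_u=\prod_ip_i^{u_i}\cdot f/g$ and $\mathcal I=\int F_u\,dz$, and let $U=\sum_iu_i$.

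A *flat envelope with $N$ sectors* is a function $E\ge F_u$ together with a subdivision of $\mathbb R^n$ into $N$ full-dimensional convex polyhedra, on each of which $\log E$ is affine. Its acceptance rate is $\mathcal I/\int E$. The envelope in [7] is flat, and its sectors are the cones of a fan.

**Theorem 5.1.**

*(a) Fix a model of dimension $n$ and $\varepsilon>0$. Every data vector with $U\ge2$ admits a flat envelope with $O(U^{(n-1)/4}\log^{2n}U)$ sectors and acceptance rate at least $1-\varepsilon$.*

*(b) For the model (1.1) with $n\ge2$ and $u_0=u_1$, every flat envelope with $N$ sectors has acceptance rate $O(N^{2/(n-1)}U^{-1/2})$. A constant rate thus requires $N=\Omega(U^{(n-1)/4})$.*

Part (b) shows that Theorem 2.2 has no analogue with polyhedral sectors. Part (a) rests on the interplay between nonnegativity and fourth derivatives, an idea familiar from Fefferman and Phong [12]. In this section, $T\ge1$ is a new threshold and $\varepsilon\le1$. Given a function $\Phi$, we call a polytope *good* if $\Phi\ge T$ on it, or if $\Phi$ varies by at most $\varepsilon$ on it.

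**Lemma 5.2.** *Let $\Phi\ge0$ on the unit ball. Let $P$ be a polynomial of degree at most three, with $P(0)=\Phi(0)\le T$ and $|\Phi-P|\le\varepsilon/4$ on that ball. Then every convex polytope in the ball $|z|\le1/24$ splits into $O_{n,\varepsilon}(T^n)$ good convex polytopes.*

*Proof.* Write $P=P_0+P_1+P_2+P_3$ as a sum of homogeneous parts. For $|z|\le1$, the two inequalities $P(\pm z)\ge-1$ give
$$|P_1(z)+P_3(z)|\le2T+P_2(z).$$
In particular, $P_2(z)\ge-2T|z|^2$. Hence $\|z\|^2=P_2(z)/T+3|z|^2$ defines a Euclidean norm, and $\|z\|\ge|z|$.

Using the displayed bound at $z$ and at $z/2$, we find that $|P_1(z)|$ and $|P_3(z)|$ are at most $4T(2+\|z\|^2)$ for $|z|\le1$. Apply this to $P_1$ on the sphere $\|z\|=1$, and to $P_3$ on the sphere $|z|=1$. By homogeneity,
$$|P_1(z)|\le12T\|z\|\qquad\text{and}\qquad|P_3(z)|\le12T\|z\|^2|z|\qquad\text{for all }z.$$
For $|z|\le1/24$ we conclude that $P(z)\ge T(\|z\|^2/2-12\|z\|-1)$. So $\Phi(z)\ge T$ whenever $\|z\|\ge25$.

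Choose coordinates that are orthonormal for $\|\cdot\|$. The part of our polytope outside $[-25,25]^n$ splits into at most $2n$ convex pieces, all of them good. In these coordinates, the coefficients of $P$ are $O_n(T)$. Hence a grid of $O_{n,\varepsilon}(T^n)$ boxes in $[-25,25]^n$ makes $P$ vary by at most $\varepsilon/2$ on each box. These boxes meet our polytope in good polytopes. ∎

*Proof of Theorem 5.1(a).* All constants may depend on the model and on $\varepsilon$. Let $F^*=\sup F_u$ and $\Phi=\log(F^*/F_u)\ge0$. The derivatives of a function $\log\sum_ac_ae^{a\cdot z}$, with $c_a>0$, are cumulants of a distribution on a fixed finite set. So all derivatives of $\Phi$ of orders one to four are $O(U)$ on $\mathbb R^n$. In particular, $\mathcal I\ge cF^*U^{-n}$.

We first treat the region far from the origin. Take a rational simplicial fan that refines the normal fans of all our polynomials. On a cone with lattice generators $w_j$, write $z=\sum_j\xi_jw_j$. Each polynomial equals its dominant monomial times a polynomial in $e^{-\xi_1},\dots,e^{-\xi_n}$ that is positive on $[0,1]^n$. Hence
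$$\log p_i=-\sum_jb_{ij}\xi_j+\chi_i(e^{-\xi_1},\dots,e^{-\xi_n}),$$
with $\chi_i$ smooth on $[0,1]^n$. We have $b_{ij}\ge0$, because $p_i\le1$. The function $\log(f/g)$ has the same form, with positive integers in place of the $b_{ij}$, by [7, Lemma 3.6].

Replacing every $\xi_j$ by $\min(\xi_j,\log U)$ changes each $\chi_i$ by $O(1/U)$. Comparing $F_u$ at the two points, we get
$$F_u(z)\le CF^*U^ne^{-\sum_j\xi_j}\le CF^*U^ne^{-c|z|_\infty}.$$
We use the right-hand side as our envelope outside a centered cube $Q$ of side $O(\log U)$. This takes $2n$ sectors, and for large enough $Q$ its mass is at most $\varepsilon\mathcal I$.

Choose $T=O(\log U)$ with $F^*e^{-T}\operatorname{vol}(Q)\le\varepsilon\mathcal I$. We shall split $Q$ into good polytopes, and use the maximum of $F_u$ as a constant envelope on each. The total mass is then at most $(e^\varepsilon+2\varepsilon)\mathcal I$, which suffices after rescaling $\varepsilon$.

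Subdivide $Q$ dyadically. Stop at a cube when it is good, or when its diameter is below $c_0U^{-1/4}$, for a small constant $c_0$. Choose $O(T)$ levels $0<\tau_1<\tau_2<\cdots$ such that $\tau_1$ and all gaps are at most $\varepsilon$, and the last level is at least $T$. We may assume that no level is a value of $\Phi$ at a dyadic vertex. Every cube that is not good meets one of the level sets $\{\Phi=\tau_j\}$.

A level set meets $O(k^{n-1})$ cubes of the dyadic grid with $k^n$ cubes. The argument is standard [19]. If a cube meets the level set, take a face of smallest dimension that does. That face is not a vertex, and its relative interior contains a connected component of the intersection of the level set with the affine span of the face. There are $O(k^{n-1})$ such spans. In each of them, the number of components is bounded independently of $u$, since the real exponential field is o-minimal [18]. Each component accounts for at most $2^n$ cubes.

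There are $O(\log U)$ generations, and always $k=O(U^{1/4}\log U)$. So we create $O(U^{(n-1)/4}\log^{n+1}U)$ cubes. Among the final ones, $O(U^{(n-1)/4}\log^nU)$ are not good.

Each of those contains a point where $\Phi<T$. On a ball of radius $24c_0U^{-1/4}$ about that point, $\Phi$ is within $\varepsilon/4$ of its cubic Taylor polynomial. After rescaling, Lemma 5.2 splits the cube into $O(\log^nU)$ good polytopes. ∎

*Proof of Theorem 5.1(b).* The product of $n$ independent uniform variables on $[0,1]$ has density $(-\log r)^{n-1}/(n-1)!$. Since $4r(1-r)\le e^{-(1-2r)^2}$, we have
$$\mathcal I=\int_0^1(r(1-r))^{U/2}\,\frac{(-\log r)^{n-1}}{(n-1)!}\,dr\le C\,2^{-U}U^{-1/2}.$$
The hypersurface $\Gamma=\{p_1=1/2\}$ has the equation $\sum_i\log(1+e^{-z_i})=\log2$. The left side has positive definite Hessian. So $\Gamma$ bounds a convex set and has positive Gauss curvature $\kappa$. Fix a compact piece $\Gamma_0$ of positive area. On it, $F_u\ge c\,2^{-U}$.

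Let $\pi=\kappa^{1/(n+1)}dA$ be the affine surface measure. Every compact convex set $S$ satisfies the known inequality
$$\pi(\Gamma\cap S)\le C\operatorname{vol}(S)^{(n-1)/(n+1)};\tag{5.1}$$
compare [16]. We recall the proof, assuming by approximation that $S$ has interior. An affine map of determinant $a>0$ multiplies both sides by $a^{(n-1)/(n+1)}$. By John's theorem, we may thus assume that $S$ lies in the unit ball and has volume at least $c$. A convex hypersurface in the unit ball has bounded area and bounded total curvature. Hölder's inequality now bounds the left side.

For each sector $\sigma$, let $S_\sigma\subset\sigma$ be the convex hull of $\sigma\cap\Gamma_0$. As $\log E$ is affine on $\sigma$, we have $E\ge c\,2^{-U}$ on all of $S_\sigma$. By (5.1) and Hölder's inequality,
$$0<\pi(\Gamma_0)\le C\sum_\sigma\operatorname{vol}(S_\sigma)^{\frac{n-1}{n+1}}\le CN^{\frac2{n+1}}\Big(\sum_\sigma\operatorname{vol}(S_\sigma)\Big)^{\frac{n-1}{n+1}}.$$
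Hence $\int E\ge c\,2^{-U}N^{-2/(n-1)}$. Comparing this with the bound for $\mathcal I$ proves the claim. ∎

## 6. The Role of the Dimension

One would like the exponent $c(n)$ in Theorem 2.2 to be an absolute constant. The following reduction is an obstacle, even for the models of [7].

**Proposition 6.1.** *From a graph with $v$ vertices and an integer $2\le n\le v$, one can construct in polynomial time a model on $(\mathbb P^1)^n$ with uniform prior, and data $u$ written in binary, such that knowing $\log\mathcal I_u$ to within $1$ decides whether the graph has an $n$-clique.*

*Proof.* Label the vertices $1,\dots,v$. To each ordered edge $(k,l)$ attach the point $(k,l)/(v+1)$ of the unit square. Let $Q(a,a')$ be the product of the squared distances from $(a,a')$ to these points. Choose $\eta=2^{-v^{O(1)}}$ with $\eta\le2^{-v^2}$, so small that $1\pm\eta Q$ have positive coefficients in the Bernstein basis. Then
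$$p_{ij}^\pm=\frac{1\pm\eta Q(a_i,a_j)}{n(n-1)},\qquad1\le i<j\le n,$$
is a model with positive coefficients. Suppose that each state is observed $V$ times. Then
$$(n(n-1))^U\,\mathcal I_u=\int_{[0,1]^n}\prod_{i<j}\big(1-\eta^2Q(a_i,a_j)^2\big)^V\,da .$$

If every pair $(a_i,a_j)$ is within $1/(3v+3)$ of an edge point, then rounding $a$ produces a clique. So, if there is no clique, the integral is at most $e^{-V\xi^2}$, where $\xi=\eta(3v+3)^{-2v^2}$.

If there is a clique and $V\ge2v$, then all $\eta Q(a_i,a_j)$ are at most $V^{-2}$ on a cube of side $1/V$. The integral is then at least $V^{-n}/2$. For a suitable $V=2^{v^{O(1)}}$, this exceeds $e^3e^{-V\xi^2}$. ∎

Under the Exponential Time Hypothesis, $n$-cliques cannot be detected in time $C(n)\,v^{o(n)}$, for any function $C$ [8]. Under that hypothesis, no Turing machine approximates log marginal likelihoods in time $C(n)\cdot(\text{input length})^{o(n)}$.

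A gap remains. Each of our $n$ rounds nests a bounded number of cylindrical decompositions in $O(n)$ variables, which gives $c(n)=2^{O(n^2)}$. We do not know whether $c(n)$ can be polynomial in $n$ while the cost stays independent of the data. Also, Theorem 2.2 counts exact operations on real numbers. We make no claim about bit complexity, and the algorithm has not been implemented.
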